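\documentclass[preprint,11pt,3p]{elsarticle}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{void}[theorem]{}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\sg}{sg}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sym}[1]{\langle #1\rangle}

\begin{document}

\begin{frontmatter}
\title{The Subnormalizer Conjecture for Symmetric and Alternating Groups and Their Double Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove the strong form of the Moret\'o--Rizo subnormalizer conjecture, with a Galois equivariant bijection, for symmetric and alternating groups and their double covers at every prime.
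\end{abstract}
\end{frontmatter}

\section{Introduction}

For $\eta\in\{\pm1\}$, let $\tilde S_n^\eta$ be the double cover of $S_n$ in which the lifts of a transposition have square $\eta$. Here $-1$ stands for the non-trivial element of the kernel of $\tilde S_n^\eta\to S_n$. We write $\tilde H$ for the preimage of a subgroup $H\leq S_n$, so $\tilde A_n$ is the double cover of $A_n$. The sign character of any of these groups is denoted by $\varepsilon$. An irreducible character of $\tilde H$ is a spin character if its kernel does not contain $-1$.

Fix a prime $p$, and put $F=\mathbb{Q}_p$ and $\Gamma=\mathrm{Gal}(\bar F/F)$. Characters take their values in $\bar F$, and we fix an identification of the algebraic numbers in $\bar F$ with those in $\mathbb{C}$. For a $p$-element $x$ of a finite group $G$, set
$$
\Irr^x(G)=\{\chi\in\Irr(G)\mid\chi(x)\neq0\},\qquad
\Sub_G(x)=\langle g\in G\mid\langle x\rangle\mbox{ is subnormal in }\langle x,g\rangle\rangle.
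$$
Alperin's main problem of block theory asks for local rules for character values. Moret\'o and Rizo proposed the following rule, called the subnormalizer conjecture.

\begin{conjecture}[{\cite[Conjecture~5.6]{Mor1}}, \cite{Mor2}]\label{conj}
There is a bijection $f\colon\Irr^x(G)\to\Irr^x(\Sub_G(x))$ such that $f(\chi)(1)_p=\chi(1)_p$ and $\mathbb{Q}(f(\chi)(x))=\mathbb{Q}(\chi(x))$ for all $\chi\in\Irr^x(G)$.
\end{conjecture}

\begin{remark}
The strong form is said to hold for $(G,x)$ if $f$ can be chosen with $f(\chi)(x)=\pm\chi(x)$. If $x$ lies in only one Sylow $p$-subgroup $P$, then $x$ is called picky and $\Sub_G(x)=N_G(P)$. This case is the picky conjecture, and it implies the McKay conjecture for $G$. The group $\Gamma$ permutes $\Irr^x(G)$, so one may also ask, following Navarro \cite{Nav}, that $f$ commute with $\Gamma$.
\end{remark}

The picky conjecture has been proved for $p$-solvable groups with $p$ odd \cite{MNR} and for groups of Lie type in non-defining characteristic \cite{MS}. Results for general $p$-elements can be found in \cite{Mal,Mor2,Sou}. The work closest to ours is that of Mart\'inez Madrid \cite{Mar}. He proved the strong form for $S_n$ when $x$ is picky or $p=2$, and left open the case of general $x$ at odd primes. We settle that case, and we also treat the alternating groups and the double covers.

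\begin{theorem}\label{main}
Let $G$ be one of $S_n$, $A_n$, $\tilde S_n^+$, $\tilde S_n^-$ and $\tilde A_n$. Let $p$ be any prime and $x$ any $p$-element of $G$. There is a $\Gamma$-equivariant bijection
$$
f\colon\Irr^x(G)\to\Irr^x(\Sub_G(x))
$$
such that $f(\chi)(1)_p=\chi(1)_p$ and $f(\chi)(x)=\pm\chi(x)$ for all $\chi\in\Irr^x(G)$. For the double covers, $f$ sends spin characters to spin characters.
\end{theorem}

We also determine all the groups $\Sub_G(x)$; see Theorem~\ref{sub} and Lemma~\ref{subcover}. For $G=S_n$ and $p=2$ they were found in \cite{Mar}.

Our method comes from the proof by Du, Huang and Zhang \cite{DHZ} of the blockwise Navarro Alperin weight conjecture for the double covers. They encode the Galois action on a spin character in a Legendre symbol. They then follow this symbol through the removal of $p$-bars on the global side, and through Humphreys products and wreath products on the local side. We need bars of length $p^k$, parts divisible by $p$, and the whole of $\Gamma$. We therefore replace the Legendre symbol by Wall's invariant \cite{Wal} of a superalgebra over $F$, which also records whether a character is self-associated. Related calculations of Galois actions are due to Turull \cite{Tur} and to Brunat and Nath \cite{BN1,BN2}. We compare character values by matching Murnaghan--Nakayama rules, as in \cite{KOR,BG}.

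In Section~\ref{s2} we define the symbol of a character and compute it for Humphreys products. In Section~\ref{s3} we express values, defects and symbols through cores and quotients. In Section~\ref{s4} we determine the subnormalizers. In Section~\ref{s5} we describe the characters of their components. In Section~\ref{s6} we construct the correspondences, and in Section~\ref{s7} we deduce Theorem~\ref{main}.

\section{The Humphreys Product and the Symbol of a Character}\label{s2}

Let $H\leq S_n$. We treat an \emph{ordinary case} and a \emph{spin case} in parallel. In each case we define a set $\cI(H)$. Its elements have values on $H$ and a defect, and some of them have a symbol.

A character $\chi$ of $H$ or $\tilde H$ is self-associated if $\varepsilon\chi=\chi$. If $\chi$ is irreducible and self-associated, and $H\not\leq A_n$, then $\chi$ restricts to the kernel of $\varepsilon$ as a sum $\chi^++\chi^-$ of two irreducible characters. We put $\delta_\chi=\chi^+-\chi^-$.

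\begin{void}\label{ord}
\textbf{The Ordinary Case.} Let $\cI(H)=\Irr(H)$ and $\df(\chi)=\nu_p(|H|/\chi(1))$. We call $\chi$ \emph{rational} if it is afforded by an $FH$-module $V$. Suppose that $\chi$ is rational and self-associated. By Schur's lemma there is an invertible $\zeta\in\mathrm{End}_F(V)$, unique up to a scalar, with $\zeta h=\varepsilon(h)h\zeta$ for all $h\in H$. We call it an associator. Its square is a scalar, and the \emph{symbol} of $\chi$ is
$$
w(\chi)=\zeta^2\in F^\times/F^{\times2}.
$$
If $H\not\leq A_n$, the two eigenspaces of $\zeta$ afford $\chi^\pm$. Hence $\sigma\in\Gamma$ interchanges $\chi^+$ and $\chi^-$ exactly when it moves $\sqrt{w(\chi)}$.
\end{void}

\begin{void}\label{wall}
\textbf{Wall's Invariant.} Let $A$ be a finite-dimensional $F$-superalgebra such that $\bar F\otimes A$ is a simple superalgebra. Then $A$ contains a homogeneous unit $\zeta$, unique up to a scalar, of exactly one of two kinds. Either $\zeta$ is even and conjugation by $\zeta$ is the parity automorphism, or $\zeta$ is odd and central. Let $e\in\{0,1\}$ be the parity of $\zeta$, called the type of $A$, and put
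$$
w(A)=(e,\zeta^2)\in\mathbb{Z}/2\times F^\times/F^{\times2}.
$$
We make the set on the right an abelian group by the rule
$$
(e,a)(e',a')=(e+e',(-1)^{ee'}aa').
$$
For a graded tensor product $A\otimes A'$ one can take the element $\zeta\otimes\zeta'$, so $w(A\otimes A')=w(A)w(A')$; see \cite{Wal}. We write $\sym{a}=(1,a)$. Thus $\sym{a}\sym{-a}=1$. If the odd part of $A$ is rescaled by $\sqrt b$, with $b\in F^\times$, then $(e,a)$ becomes $(e,b^ea)$.
\end{void}

\begin{void}
\textbf{The Spin Case.} Let $C_n$ be the Clifford algebra over $F$ on odd anticommuting generators $u_1,\ldots,u_n$ with $u_i^2=1$. Put $Y(H)=C_n\rtimes H$, where $H$ is even and permutes the $u_i$. Then $Y(S_n)$ is the Sergeev superalgebra \cite{Ser}, \cite[Chapter~13]{Kle}.

Let $\cI(H)$ be the set of blocks of the semisimple superalgebra $\bar F\otimes Y(H)$. A block $\chi$ has a type $e(\chi)$, and it has one simple supermodule $V$ up to parity shift. We fix $\sqrt2\in\bar F$ and put
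$$
\chi(h)=(\sqrt2)^{-e(\chi)}\,\mathrm{tr}(h\mid V),\qquad\df(\chi)=\nu_p(|H|/\dim V).
$$
We call $\chi$ \emph{rational} if its idempotent lies in $Y(H)$. Its \emph{symbol} $w(\chi)$ is then the Wall invariant of the corresponding block of $Y(H)$.
\end{void}

For a spin character $\varphi$ of $\tilde H$, put $e(\varphi)=0$ if $\varphi$ is self-associated and $e(\varphi)=1$ otherwise. Suppose that $H\not\leq A_n$ and that $\{\varphi,\varepsilon\varphi\}$ is $\Gamma$-stable. Then $\Gamma$ acts on the pair $\{\varphi^+,\varphi^-\}$ or $\{\varphi,\varepsilon\varphi\}$, according as $e(\varphi)=0$ or $1$. Let $D(\varphi)\in F^\times/F^{\times2}$ be the class such that $\sigma\in\Gamma$ interchanges the members of this pair exactly when it moves $\sqrt{D(\varphi)}$. If $x\in S_n$ has odd order, $\tilde x$ denotes its lift of odd order.

\begin{lemma}\label{transl}
Assume $H\not\leq A_n$. In the spin case, $\cI(H)$ is in bijection with the sets $\{\varphi,\varepsilon\varphi\}$ of spin characters of $\tilde H$. If $\chi$ corresponds to $\varphi$, the following hold.
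\begin{enumerate}
\item We have $e(\chi)\equiv n+e(\varphi)\pmod2$, and $\dim V/\varphi(1)$ is a power of $2$.
\item If $x\in H$ has odd order, then $\chi(x)=\gamma(x)(\sqrt2)^{e(\varphi)}\varphi(\tilde x)$, where $\gamma(x)\neq0$ depends only on $x$.
\item The block $\chi$ is rational if and only if $\{\varphi,\varepsilon\varphi\}$ is $\Gamma$-stable. In that case
$$
w(\chi)=\sym{1}^n\cdot\bigl(e(\varphi),(-2\eta)^{e(\varphi)}D(\varphi)\bigr).
$$
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s_i=(i,i+1)$. The odd elements $s_i(u_i-u_{i+1})$ anticommute with every $u_j$ and have square $-2$. After division by $\sqrt{-2\eta}$ they generate, together with $-1$, a copy of $\tilde S_n^\eta$. In this copy every lift of $h\in S_n$ has the form $hg$ with $g$ a homogeneous unit of $\bar F\otimes C_n$.

Let $\cT=\cT_0\oplus\cT_1$ be the $F$-span of $\tilde H$. It is the quotient of $F\tilde H$ that carries the spin characters. Then $\cT'=\cT_0\oplus\sqrt{-2\eta}\,\cT_1$ is a subalgebra of $Y(H)$, and $Y(H)=C_n\otimes\cT'$. The blocks of the superalgebra $\bar F\otimes\cT$ correspond to the sets $\{\varphi,\varepsilon\varphi\}$ and have type $e(\varphi)$. This gives the bijection, part~(1), and the first statement of~(3).

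In a block of $\cT$, the idempotents $(1\pm\zeta/\sqrt{\zeta^2})/2$ belong to $\varphi^\pm$, or to $\varphi$ and $\varepsilon\varphi$. So this block has invariant $(e(\varphi),D(\varphi))$. Since $w(C_n)=\sym1^n$, part~(3) follows from~\ref{wall}.

The normalized trace $(\sqrt2)^{-e}\,\mathrm{tr}$ of even elements is multiplicative in graded tensor products. Indeed, the tensor product of two simple supermodules is simple, unless both have type $1$, when it is a sum of two simple supermodules from one block of type $0$. Write $x=g\tilde x$ with $g$ an even element of $\bar F\otimes C_n$. We obtain~(2), with $\gamma(x)$ the normalized trace of $g$. It is non-zero, because $x$ has trace $2^l$ on the $Y(S_n)$-supermodule $C_n$, where $l$ is the number of cycles of $x$.
\end{proof}

\begin{lemma}\label{prod}
Let $H=H_1\times H_2\leq S_{n_1}\times S_{n_2}$. In both cases $\cI(H)=\cI(H_1)\times\cI(H_2)$. Values multiply, and defects add (for $p$ odd in the spin case). A product of rational elements is rational. Symbols multiply whenever they are defined. In the ordinary case, a product is self-associated if and only if both factors are.
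\end{lemma}

\begin{proof}
In the ordinary case, take the tensor product of associators. In the spin case, $Y(H)=Y(H_1)\otimes Y(H_2)$, and we apply~\ref{wall} and the multiplicativity of normalized traces.
\end{proof}

Under Lemma~\ref{transl}, the product in the spin case is the Humphreys product \cite{Hum}, \cite[Theorem~2.1]{DHZ}.

\section{The Irreducible Characters of Symmetric Groups and Their Double Covers}\label{s3}

From now on $p$ is odd in the spin case. Spin characters for $p=2$ are treated at the end of Section~\ref{s7}.

In the ordinary case $\cI(S_n)$ consists of the characters $\chi^\lambda$, for $\lambda$ a partition of $n$. In the spin case it consists of blocks $\xi^\lambda$, for $\lambda$ a strict partition of $n$. All of these are rational. We write $\Xi^\lambda$ for $\chi^\lambda$ or $\xi^\lambda$, according as $\lambda$ is regarded as an ordinary or a strict partition. We abbreviate $\df(\Xi^\lambda)$ and $w(\Xi^\lambda)$ to $\df(\lambda)$ and $w(\lambda)$. For an odd integer $h$ put $h^*=(-1)^{(h-1)/2}h$; this is multiplicative in $h$.

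\begin{proposition}\label{symbol}
In the ordinary case, if $\lambda$ is self-conjugate with diagonal hook lengths $h_1,\ldots,h_l$, then $w(\lambda)=\prod_ih_i^*$. In the spin case, if $\lambda=(\lambda_1>\cdots>\lambda_l>0)$, then $w(\lambda)=\prod_i\sym{\lambda_i}$.
\end{proposition}

\begin{proof}
We may assume $n\geq2$. By a theorem of Frobenius \cite[Section~2.5]{JK}, the value of $\delta_{\chi^\lambda}$ on cycle type $(h_1,\ldots,h_l)$ has square $\prod_ih_i^*$. This proves the first claim.

Let $\varphi$ be a spin character labelled by $\lambda$, and let $e=e(\varphi)\equiv n-l\pmod 2$. Consider the value of $\delta_\varphi$ (if $e=0$) or of $\varphi$ (if $e=1$) at an element of cycle type $\lambda$. By Schur's formulas \cite[Chapter~8]{HH}, \cite[Section~3]{DHZ}, its square is $(-1)^{\lfloor(n-l)/2\rfloor}(2\eta)^{-e}\prod_i\lambda_i$. Hence
\begin{equation}\label{schur}
D(\varphi)=(-1)^{\lfloor(n-l)/2\rfloor}(2\eta)^{e}\prod_i\lambda_i.
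\end{equation}
Lemma~\ref{transl} now gives
$$
\sym{-1}^nw(\lambda)=\Bigl(e,(-1)^{\lceil(n-l)/2\rceil}\prod_i\lambda_i\Bigr)=\sym{-1}^n\prod_i\sym{\lambda_i}.
$$
The last equality holds because $n+\lfloor(n+l)/2\rfloor\equiv\lceil(n-l)/2\rceil\pmod2$.
\end{proof}

\begin{void}\label{cores}
\textbf{Cores and Quotients.} We use the word hook also for a bar of a strict partition. Let $z$ be an $m$-cycle, with $m$ odd in the spin case, and let $y$ be a permutation of the other points, of odd order in the spin case. The rules of Murnaghan--Nakayama and of Morris \cite[Chapter~10]{HH} read
\begin{equation}\label{MN}
\Xi^\lambda(yz)=\sum_b(-1)^{L(b)}a(b)\,\Xi^{\lambda\setminus b}(y).
\end{equation}
Here $b$ runs over the hooks of length $m$, and $L(b)$ is the leg length. In the ordinary case $a(b)=1$. In the spin case $a(b)=\sqrt2$ if $b$ is a whole part of $\lambda$, and $a(b)=2$ otherwise. This form of Morris's rule results from the formula $\xi^\lambda(\rho)=(\sqrt2)^{2l(\rho)-l(\lambda)}X^\lambda_\rho$, where $X^\lambda_\rho$ is the coefficient of the Schur function $P_\lambda$ in the power sum $p_\rho$.

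Let $q=p^k>1$. We recall the following facts from \cite[Sections~3 and~4]{Ols93} and \cite{MoO}; see also \cite{BG}.
\begin{enumerate}
\item A partition $\lambda$ is determined by its $q$-core $\kappa$ and its $q$-quotient $(\lambda^j)_{j\in J}$, and these can be prescribed independently. In the ordinary case $J=\{0,\ldots,q-1\}$. In the spin case we use the bar core and bar quotient, so $J=\{0,\ldots,(q-1)/2\}$, the partition $\lambda^0$ is strict, and the other $\lambda^j$ are ordinary partitions.
\item The weight $\wt(\lambda)=\sum_j|\lambda^j|$ satisfies $|\lambda|=|\kappa|+q\wt(\lambda)$. It is the number of hooks of length divisible by $q$.
\item The hooks $b$ of length $mq$ of $\lambda$ correspond bijectively to the hooks $b'$ of length $m$ of the $\lambda^j$, compatibly with removal. There are signs $\sg(\lambda)$, equal to $1$ on cores, such that
$$
(-1)^{L(b)}=\sg(\lambda)\sg(\lambda\setminus b)(-1)^{L(b')},
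$$
where $m$ is odd in the spin case.
\item In the spin case, the parts of $\lambda$ divisible by $q$ are the numbers $q\lambda^0_i$.
\item In the ordinary case, the conjugate $\lambda'$ has core $\kappa'$, and its $j$-th component is $(\lambda^{q-1-j})'$.
\end{enumerate}

Let $\theta_j\in\cI(S_q)$ be labelled by the partition whose quotient is a single box in component $j$. Every other element of $\cI(S_q)$ is labelled by a $q$-core. Put $\beta_j=2$ in the spin case for $j\geq1$, and $\beta_j=1$ otherwise. Put $b_j=\sqrt2$ in the spin case for $j=0$, and $b_j=1$ otherwise. By (\ref{MN}), the $\theta_j$ are the elements of $\cI(S_q)$ that do not vanish at a $q$-cycle $c$, and $\theta_j(c)=\pm\beta_jb_j$.
\end{void}

For a cycle type $\rho=(m_1,\ldots,m_l)$ with $|\rho|=\wt(\lambda)$, define
$$
R_\lambda(\rho)=\sum_\phi\prod_{j\in J}\beta_j^{|\phi^{-1}(j)|}\,\Xi^{\lambda^j}(\rho_j).
$$
The sum is over the maps $\phi\colon\{1,\ldots,l\}\to J$ for which each $\rho_j=(m_i)_{\phi(i)=j}$ has size $|\lambda^j|$. Note that $R_\lambda$ depends only on the quotient of $\lambda$.

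\begin{lemma}\label{values}
Let $x=yx'$ be a $p$-element, where $y\in S_r$ and $x'$ has cycle type $q\rho$ on the remaining points.
\begin{enumerate}
\item If $\wt(\lambda)<|\rho|$, then $\Xi^\lambda(x)=0$.
\item If $\wt(\lambda)=|\rho|$, then $\Xi^\lambda(x)=\sg(\lambda)\,\Xi^\kappa(y)R_\lambda(\rho)$.
\item If $r=q$, $\rho=(1^{d-1})$ and $\wt(\lambda)=d$, then
$$
\Xi^\lambda(x)=\sg(\lambda)\sum_\phi\frac{\theta_{\phi(1)}(y)}{\theta_{\phi(1)}(c)}\prod_{j\in J}\beta_j^{|\lambda^j|}\,\Xi^{\lambda^j}(1),
$$
where $\phi$ runs over the maps $\{1,\ldots,d\}\to J$ with $|\phi^{-1}(j)|=|\lambda^j|$ for all $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Remove the cycles of $x'$ one at a time by (\ref{MN}), and pass to the quotient by~\ref{cores}(3). The signs $\sg$ telescope. A removal in component $j$ contributes $\beta_j$ times its coefficient in the rule (\ref{MN}) for $\lambda^j$. This proves (1) and (2).

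In (3) the same procedure gives $\Xi^\lambda(x)=\sum_jA_j\theta_j(y)$, with $A_j$ independent of $y$. Take $y=c$ and remove this cycle last. Then $A_j\theta_j(c)$ is the part of the sum $\sg(\lambda)R_\lambda(1^d)$ in which $\phi(1)=j$. The formula follows.
\end{proof}

Parts (2) and (3) of the next result play the role of \cite[Theorem~3.9]{DHZ}.

\begin{theorem}\label{global}
Let $\lambda$ have $q$-core $\kappa$ and $q$-quotient $(\lambda^j)$.
\begin{enumerate}
\item We have $\df(\lambda)=\df(\kappa)+\wt(\lambda)\nu_p(q!)+\sum_j\df(\lambda^j)$.
\item In the spin case, $w(\lambda)=w(\kappa)\prod_i\sym{q\lambda^0_i}$.
\item In the ordinary case, let $\lambda$ be self-conjugate. Let $\mu=\lambda^{(q-1)/2}$ if $q$ is odd and $\mu=\emptyset$ if $q$ is even, and write $\wt(\lambda)=|\mu|+2m$. Then
$$
w(\lambda)=w(\kappa)\,u^m\,(q^*)^{|\mu|}\,w(\mu).
$$
Here $u=(-1)^q$ if $q\neq2$ and $u=5$ if $q=2$. The last two factors are omitted if $q$ is even.
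\end{enumerate}
\end{theorem}

\begin{proof}
(1) By the hook and bar formulas, $\df(\lambda)$ is the sum of the $p^i$-weights of $\lambda$ for $i\geq1$. For $i\leq k$, the partitions $\lambda$ and $\kappa$ have the same $p^i$-core, so their $p^i$-weights differ by $\wt(\lambda)p^{k-i}$. For $i>k$, the $p^i$-weight of $\kappa$ is zero, and that of $\lambda$ is the sum of the $p^{i-k}$-weights of the $\lambda^j$. Now sum over $i$.

(2) Delete the parts $q\lambda_i^0$ from $\lambda$. We then reach $\kappa$ by moves that replace a part $a$ by $a-q$ or delete two parts $a$ and $q-a$, where $q\nmid a$. The number $1-q/a$ lies in $1+p\mathbb{Z}_p$, so it is a square in $F$. Hence $\sym{a-q}=\sym a$ and $\sym a\sym{q-a}=\sym a\sym{-a}=1$. Apply Proposition~\ref{symbol}.

(3) Place the beads of the abacus of $\lambda$ at half-integers, so that the positive beads are at $h/2$ and the negative gaps are at $-h/2$, for the diagonal hook lengths $h$. Reflection in $0$ fixes a runner only if $q$ is odd. That runner carries $\mu$, and it accounts for the $h$ divisible by $q$. These $h$ are $q$ times the diagonal hook lengths of $\mu$, whose number is congruent to $|\mu|$ modulo $2$. So they contribute $(q^*)^{|\mu|}w(\mu)$.

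On the other runners we reach $\kappa$ by $m$ pairs of mirror-image bead moves. Each pair replaces some $h$ by $h-2q$, or deletes $h$ and $2q-h$, where $q\nmid h$. In either event $\prod h^*$ changes by the factor $(-1)^q(1-2q/h)$ modulo squares. The number $1-2q/h$ is a square in $F$ unless $q=2$, when it is congruent to $5$ modulo $8$.
\end{proof}

\section{Subnormalizers in Symmetric Groups and Their Double Covers}\label{s4}

\begin{void}\label{subfacts}
\textbf{General Properties.} Let $x$ be a $p$-element of a finite group $G$, and let $x\in M\leq G$. We use the following facts.
\begin{enumerate}
\item The group $\Sub_G(x)$ is generated by the $N_G(P)$, for $P$ a Sylow $p$-subgroup containing $x$ \cite[Proposition~2.6]{Mal}. Hence the subnormalizer in a direct product is the product of the subnormalizers.
\item We have $\Sub_G(x)\leq M$ if and only if $x$ fixes exactly one coset of $M$ in $G$ \cite[Proposition~2.5]{MNR}. In that case every $G$-conjugate of $x$ in $M$ is an $M$-conjugate of $x$.
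\item We have $\Sub_M(x)\leq\Sub_G(x)$, with equality if $\Sub_G(x)\leq M$. If $x\in O_p(M)$, then $M\leq\Sub_G(x)$. In particular $C_G(x)\leq\Sub_G(x)$. These statements are immediate from the definition.
\end{enumerate}

The orbit sizes of a Sylow $p$-subgroup of $S_n$ are given by the $p$-adic expansion of $n$. For $q=p^k$, a Sylow $p$-subgroup $P_q$ of $S_q$ has exactly one block system with blocks of each size $p^i$, and these systems are nested. Put $N_q=N_{S_q}(P_q)$. The group $P_q$ contains $q$-cycles, and they are picky \cite[Theorem~4.2]{MMM}. So their subnormalizer is $N_q$.
\end{void}

Let $x\in S_n$ be a $p$-element. Let $\Delta_i$ be the set of points in cycles of $x$ of length less than $p^i$, and put $n_i=|\Delta_i|$. We make two definitions.
\begin{itemize}
\item The element $x$ has a \emph{cut} at $q=p^k$ if $0<n_k<q$ and $n_k<n$.
\item The element $x$ has \emph{wreath type} if $n=dq$ with $q=p^k>1$, there are at least $d-1$ cycles of length $q$ in $x$, and either $2\leq d<p$, or $d=p$ and $x$ has a fixed point.
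\end{itemize}
If $x$ has wreath type, we may write $x=(y,c,\ldots,c)\in(P_q)^d\leq S_q\wr S_d$, with $c$ a $q$-cycle.

\begin{theorem}\label{sub}
Let $x\in S_n$ be a $p$-element and $H=\Sub_{S_n}(x)$.
\begin{enumerate}
\item If $x$ has a cut at $p^k$, let $y$ and $x'$ be its restrictions to $\Delta_k$ and to the complement. Then $H=\Sub_{S_{n_k}}(y)\times\Sub_{S_{n-n_k}}(x')$.
\item If $x=(y,c,\ldots,c)$ has wreath type, then $H=\Sub_{S_q}(y)\wr S_d$.
\item If $x$ is an $n$-cycle, then $H=N_n$.
\item In all other cases $H=S_n$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $P$ be any Sylow $p$-subgroup containing $x$. Part (3) was recalled above.

(1) The orbits of $P$ of size less than $p^k$ lie in $\Delta_k$. Their total size is the residue of $n$ modulo $p^k$, which is $n_k$. So $N_{S_n}(P)$ stabilizes $\Delta_k$, and~\ref{subfacts} applies.

(2) If $d<p$, then $P$ has $d$ orbits of size $q$. If $d=p$, then $P$ has $p$ blocks of size $q$. The element $x$ stabilizes the block containing a fixed point, and hence stabilizes all $p$ blocks. In both cases the $d$ sets are $x$-invariant, so they are the $d$ sets that define $S_q\wr S_d$. Thus $H\leq S_q\wr S_d$.

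Let $L=\Sub_{S_q}(y)$. It contains $N_q$, so each of $y$ and $c$ fixes exactly one point of $S_q/L$. Hence $x$ fixes exactly one point of $(S_q\wr S_d)/(L\wr S_d)=(S_q/L)^d$, and $H\leq L\wr S_d$. Conversely, apply~\ref{subfacts}(3) to the base group and to $P_q\wr S_d$. It shows that $H$ contains $L\times1\times\cdots\times1$ and $S_d$.

(4) We begin with two observations.

(a) \emph{If $\Delta$ is the union of $p$ cycles of $x$ of the same length $p^j$, then $\Sym(\Delta)\leq H$.} By~\ref{subfacts} we may assume that $\Delta$ is the whole set, and also that $j\geq1$. Then $H$ is transitive. One Sylow subgroup containing $x$ has the cycles of $x$ as its largest proper blocks. Let $g$ be an element of order $p$ that commutes with $x$ and permutes its cycles transitively. Another Sylow subgroup containing $x$ lies in $C_{S_n}(g)=\mathbb{Z}/p\wr S_{p^j}$, and has the orbits of $g$ as its blocks of size $p$. A non-trivial proper block of $H$ would lie in one cycle of $x$ and contain an orbit of $g$. This is impossible, so $H$ is primitive. It contains a $p$-cycle, so $A_n\leq H$ by Jordan's theorems \cite[Theorems~13.3 and~13.9]{Wie}. Since $N_n$ contains an odd permutation, $H=S_n$.

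(b) \emph{If $B$ and $C$ are disjoint $x$-invariant sets of size $p^i$, then some element of $H$ interchanges $B$ and $C$ and fixes all other points.} Indeed, we can identify $B$ with $C$ so that the restriction of $x$ to $B\cup C$ lies in the base group of $P_{p^i}\wr S_2$. Now use~\ref{subfacts}(1) and (3).

Assume that none of the cases (1)--(3) applies. Let $p^m\leq n<p^{m+1}$, let $a_i$ be the number of cycles of length $p^i$, and let $p^j$ be the least cycle length. If $j=m$, then $m=0$, since (2) and (3) are excluded. Then $x=1$ and $H=S_n$. So let $j<m$. As $x$ has no cut,
\begin{equation}\label{nocut}
n_i\geq p^i\qquad\mbox{for }j<i\leq m.
\end{equation}
In particular $a_j\geq p$.

Call two points equivalent if they are equal or their transposition lies in $H$. This is an $H$-invariant equivalence relation. By (a), all cycles of length $p^j$ lie in one class $K$, which is therefore $x$-invariant. If $K$ is the whole set, then $H=S_n$. Suppose it is not, and let $C$ be a shortest cycle outside $K$, of length $p^i$. Then $j<i\leq m$ and $\Delta_i\subseteq K$.

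By (\ref{nocut}) there is a union of cycles $B\subseteq\Delta_i$ with $|B|=p^i$; one takes the cycles in order of decreasing length. If $K\neq B$, the element given by (b) fixes a point of $K$. It then stabilizes $K$, and so $C\subseteq K$, which is false. Hence $K=B=\Delta_i$ and $n_i=p^i$.

We claim that, for $i\leq l\leq m$, we have $n_l=p^l$ and every class meeting $\Delta_l$ has size $p^i$. Suppose this holds for some $l<m$. By (b), each cycle of length $p^l$ is an $H$-translate of $\Delta_l$. So every class meeting $\Delta_{l+1}$ has size $p^i$, and (a) gives $a_l<p$. On the other hand $(1+a_l)p^l=n_{l+1}\geq p^{l+1}$. Thus $a_l=p-1$ and $n_{l+1}=p^{l+1}$, which proves the claim.

It follows that $n=(1+a_m)p^m$. If $a_m>0$, then $x$ has wreath type. Hence $n=p^m$, $i<m$ and $a_{m-1}=p-1$. As $x$ does not have wreath type, it has no fixed point. We can then divide the points into $p$ sets that $x$ permutes cyclically. These sets are the largest proper blocks of some Sylow subgroup containing $x$. This subgroup lies in $H$, so the proper block $K$ lies in one of the $p$ sets. This contradicts the $x$-invariance of $K$.
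\end{proof}

\begin{remark}
Let $p=3$. The cycle types $(9,3^3)$, $(9^2,3^3)$ and $(9^2,3^2,1^3)$ have subnormalizers $S_9\wr S_2$, $S_{27}$ and $S_3\wr S_3\wr S_3$, respectively.
\end{remark}

\begin{lemma}\label{subcover}
Let $n\geq2$, and let $x$ and $H$ be as above. Then $H\not\leq A_n$. If $x\in A_n$, then $\Sub_{A_n}(x)=H\cap A_n$. The subnormalizer of a $p$-element of $\tilde S_n^\eta$ or $\tilde A_n$ is the preimage of the subnormalizer of its image.
\end{lemma}

\begin{proof}
A Sylow normalizer of $S_n$ contains an odd permutation. The statement about the double covers follows from~\ref{subfacts}(1), since the kernel is central.

Let $H_0=\Sub_{A_n}(x)\leq H\cap A_n$. Suppose that an odd permutation $t$ centralizes $x$. Then $t$ normalizes $H_0$ and $t^2\in H_0$. So $S_n/H_0\langle t\rangle$ and $A_n/H_0$ are isomorphic $\langle x\rangle$-sets, and $H\leq H_0\langle t\rangle$ by~\ref{subfacts}(2). Thus $H\cap A_n=H_0$.

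If there is no such $t$, then $x$ has distinct odd cycle lengths $q_i$, and $p$ is odd. Theorem~\ref{sub} gives $H=\prod_iN_{q_i}=N_{S_n}(P)$. Hence $H\cap A_n=N_{A_n}(P)\leq H_0$.
\end{proof}

\section{Representations of the Components of Subnormalizers}\label{s5}

\begin{void}
\textbf{Sylow Normalizers.} Let $q=p^k>1$ and $P=P_q$. We have $N_q=P\rtimes T$, where $T=\langle t_1,\ldots,t_k\rangle\cong(\mathbb{Z}/(p-1))^k$, and $P/P'\cong\mathbb{F}_p^k$. The element $t_i$ multiplies the $i$-th coordinate by a primitive root and fixes the others. Thus $N_q/P'\cong\mathrm{AGL}(1,p)^k$; see \cite{Ols76}. All coordinates of a $q$-cycle $c\in P$ are non-zero.

Let $p$ be odd. Then each $t_i$ is an odd permutation. By \cite[Lemma~2.3]{MO} and \cite[Lemma~6.1]{DHZ}, the group $\tilde T$ is abelian, and the lifts of the $t_i$ satisfy
\begin{equation}\label{torus}
\tilde t_i^{\,p-1}=\left(\frac{(-1)^k2\eta}{p}\right).
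\end{equation}
\end{void}

\begin{proposition}\label{sylow}
\begin{enumerate}
\item Exactly $q$ irreducible characters of $N_q$ do not vanish at $c$. They are rational, have $p'$-degree and take the values $\pm1$ at $c$. If $p=2$, none of them is self-associated. If $p$ is odd, exactly one of them, say $\psi$, is self-associated, and $\delta_\psi(c)^2=q^*$.
\item Let $p$ be odd. Exactly $q$ spin characters of $\tilde N_q$ do not vanish at $\tilde c$. They have $p'$-degree and take the values $\pm1$ at $\tilde c$. Exactly one of them, say $\psi$, is self-associated. It is fixed by $\Gamma$, and $\delta_\psi(\tilde c)^2=q^*$. For each of the others, $\{\varphi,\varepsilon\varphi\}$ is $\Gamma$-stable and $D(\varphi)=(-1)^{(q-1)/2}2\eta$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $C_{S_q}(c)=\langle c\rangle$, the squared absolute values at $c$ sum to $q$, both in (1) and in (2). So it suffices to exhibit $q$ characters with values $\pm1$. For $p=2$ we take the linear characters of $N_q=P$.

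Let $p$ be odd. For $I\subseteq\{1,\ldots,k\}$, the characters of $\mathbb{F}_p^k$ with support $I$ form one $T$-orbit. Their common stabilizer in $\tilde T$ is $\tilde T_I=\langle-1,\tilde t_i\mid i\notin I\rangle$. Choose one of them, $\nu$, and a linear character $\alpha$ of $\tilde T_I$. Inducing $\nu\alpha$ from $P\tilde T_I$ gives an irreducible character $\psi_{I,\alpha}$ of $\tilde N_q$. It has degree $(p-1)^{|I|}$ and value $(-1)^{|I|}$ at $\tilde c$. Since $\tilde T$ is abelian, $\psi_{I,\alpha}$ does not depend on $\nu$, and distinct pairs $(I,\alpha)$ give distinct characters. For each value of $\alpha(-1)$ we obtain $\sum_I(p-1)^{k-|I|}=q$ characters. Those with $\alpha(-1)=1$ are rational, because $F$ is a splitting field for $\mathrm{AGL}(1,p)$.

We have $\varepsilon\psi_{I,\alpha}=\psi_{I,\varepsilon\alpha}$, so $\psi_{I,\alpha}$ is self-associated exactly when $|I|=k$. It is then fixed by $\Gamma$. The restrictions of its two constituents to $P$ are the sums over the two orbits of $T\cap A_q$ on $(\mathbb{F}_p^\times)^k$. Their difference at $c$ is a product of $k$ quadratic Gauss sums, and so has square $(p^*)^k=q^*$.

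Finally let $|I|<k$ and $\alpha(-1)=-1$. The values of $\alpha$ are $p'$-roots of unity, so $\Gamma$ acts on $\alpha$ through the powers of the Frobenius automorphism. By (\ref{torus}), $\alpha^p$ is $\alpha$ or $\varepsilon\alpha$ according as $(-1)^k2\eta$ is a square modulo $p$ or not. So $D(\psi_{I,\alpha})$ is the class of this unit. It has the same Legendre symbol as $(-1)^{(q-1)/2}2\eta$.
\end{proof}

\begin{void}\label{wreath}
\textbf{Wreath Products.} Let $L\leq S_q$, and view $L\wr S_d$ as a subgroup of $S_{dq}$. In the spin case $Y(L\wr S_d)=Y(L)\wr S_d$, where $S_d$ permutes the factors of the graded tensor power. In the ordinary case we use the group algebra, with the trivial grading, in the same way. Let $A_\theta$ be the block of $\theta\in\cI(L)$, with simple supermodule $V_\theta$. Over $\bar F$, the wreath product is a product of matrix algebras, with even matrix units, over the algebras
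$$
\bigotimes_\theta(A_\theta\wr S_{m_\theta}),\qquad\sum_\theta m_\theta=d.
$$

If $A_\theta$ has type $0$, the signed permutation action of $S_m$ on $V_\theta^{\otimes m}$ gives
\begin{equation}\label{even}
A_\theta\wr S_m\cong A_\theta^{\otimes m}\otimes\bar FS_m.
\end{equation}
If $A_\theta$ has type $1$, then $A_\theta=\mathrm{End}(U)\otimes C_1$ with $U$ purely even. The permutation action on $U^{\otimes m}$ gives
\begin{equation}\label{odd}
A_\theta\wr S_m\cong\mathrm{End}(U)^{\otimes m}\otimes Y(S_m).
\end{equation}
So $\cI(L\wr S_d)$ consists of elements $\Theta_\mu$, labelled by the families $\mu=(\mu^\theta)_{\theta\in\cI(L)}$ of partitions of total size $d$, with $\mu^\theta$ strict if $\theta$ has type $1$. The type of $\Theta_\mu$ is the parity of the total number of parts of these strict partitions. This classification does not depend on $p$. Counting dimensions gives
\begin{equation}\label{wdef}
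\df(\Theta_\mu)=\sum_\theta\bigl(|\mu^\theta|\df(\theta)+\df(\mu^\theta)\bigr).
\end{equation}

Let $g\in L\wr S_d$ be a $p$-element. Suppose that its image in $S_d$ has cycles of lengths $m_1,\ldots,m_l$, with cycle products $g_1,\ldots,g_l\in L$. Put $b_\theta=\sqrt2$ if $\theta$ has type $1$, and $b_\theta=1$ otherwise. The formula for induced characters gives
\begin{equation}\label{wval}
\Theta_\mu(g)=\sum_\phi\ \prod_\theta\Xi^{\mu^\theta}(\rho_\theta)\ \prod_{i=1}^l\frac{\phi(i)(g_i)}{b_{\phi(i)}}.
\end{equation}
The sum is over the maps $\phi\colon\{1,\ldots,l\}\to\cI(L)$ for which each $\rho_\theta=(m_i)_{\phi(i)=\theta}$ has size $|\mu^\theta|$. No signs arise from the grading in the spin case, because the $g_i$ are even elements of $Y(L)$ and the $m_i$ are odd. For $\theta$ of type $1$, the trace of $g_i$ on $U$ is $\theta(g_i)/\sqrt2$.
\end{void}

\begin{proposition}\label{local}
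Suppose that every $\theta$ with $\mu^\theta\neq\emptyset$ is rational.
\begin{enumerate}
\item In the spin case, suppose also that $w(\theta)=1$ whenever $e(\theta)=0$ and $|\mu^\theta|>1$. Then $\Theta_\mu$ is rational, and $w(\Theta_\mu)$ is a product of one factor for each $\theta$ with $\mu^\theta\neq\emptyset$. This factor is $w(\theta)^{|\mu^\theta|}$ if $e(\theta)=0$, and $\prod_i\sym{a\mu_i^\theta}$ if $w(\theta)=\sym a$.
\item In the ordinary case $\Theta_\mu$ is rational. The label of $\varepsilon\Theta_\mu$ at $\varepsilon\theta$ is $(\mu^\theta)'$ if $q$ is odd, and $\mu^\theta$ if $q$ is even. If $\Theta_\mu$ is self-associated and $2m=\sum_{\theta\neq\varepsilon\theta}|\mu^\theta|$, then
$$
w(\Theta_\mu)=(-1)^{mq}\prod_{\theta=\varepsilon\theta}w(\theta)^{|\mu^\theta|}\,w(\mu^\theta),
$$
where the factors $w(\mu^\theta)$ are omitted if $q$ is even.
\end{enumerate}
\end{proposition}

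\begin{proof}
(1) Let $A_\theta$ now denote the block over $F$. By~\ref{wall} it suffices to consider a single $A_\theta\wr S_m$ with $m>1$.

If $w(\theta)=1$, choose $\zeta\in A_\theta$ with $\zeta^2=1$ and grade $V_\theta$ by it. The isomorphism class of this graded module is fixed by $\Gamma$. The homomorphism $S_m\to(\bar F\otimes A_\theta^{\otimes m})^\times$ used in (\ref{even}) depends only on this class, so it is defined over $F$. Thus $A_\theta\wr S_m\cong A_\theta^{\otimes m}\otimes FS_m$, and all its blocks are rational with symbol $1$.

If $w(\theta)=\sym a$, then $A_\theta=A_0\otimes F[\zeta]$, with $A_0$ purely even and central simple and $\zeta^2=a$. The permutation action on $U^{\otimes m}$ is again defined over $F$. So $A_\theta\wr S_m$ is the tensor product of $A_0^{\otimes m}$ with the algebra obtained from $Y(S_m)$ by rescaling the odd part by $\sqrt a$. Now apply Proposition~\ref{symbol} and~\ref{wall}.

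(2) Rationality is clear. The sign of $(g_1,\ldots,g_d;\pi)$ is $\varepsilon(\pi)^q\prod_i\varepsilon(g_i)$, which gives the label of $\varepsilon\Theta_\mu$. An associator $\zeta$ of a module gives an associator $g\otimes v\mapsto\varepsilon(g)g\otimes\zeta v$ of the induced module, with the same square. So we may treat the sets $\{\theta,\varepsilon\theta\}$ separately.

Put $r=|\mu^\theta|$, and let $W=V_\theta^{\otimes r}\otimes S^{\mu^\theta}$ be the corresponding module of $L\wr S_r$ over $F$. If $\theta=\varepsilon\theta$, an associator of $W$ is $\zeta_\theta^{\otimes r}\otimes\zeta_{\mu^\theta}$ for $q$ odd, and $\zeta_\theta^{\otimes r}\otimes1$ for $q$ even.

If $\theta\neq\varepsilon\theta$, the module attached to $\varepsilon\theta$ is $\varepsilon W$, which we realize on the space $W$. Induce $W\otimes\varepsilon W$ to $L\wr S_{2r}$. Let $s\in S_{2r}$ be the involution that interchanges $i$ and $r+i$ for all $i\leq r$. The map
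$$
g\otimes v_1\otimes v_2\mapsto\varepsilon(g)\,gs\otimes v_2\otimes v_1
$$
is a well-defined associator of the induced module. Its square is $\varepsilon(s)=(-1)^{rq}$.
\end{proof}

\section{Character Correspondences for Subnormalizers}\label{s6}

For $X\subseteq H$, let $\cI^X(H)$ be the set of elements of $\cI(H)$ that do not vanish identically on $X$. Let $X\subseteq H\leq M\leq S_n$. A \emph{matching} from $M$ to $H$ along $X$ is a bijection $\chi\mapsto\hat\chi$ from $\cI^X(M)$ to $\cI^X(H)$ with the following properties.
\begin{itemize}
\item[(M1)] There are signs $s_\chi$ such that $\hat\chi(x)=s_\chi\chi(x)$ for all $x\in X$.
\item[(M2)] We have $\df(\hat\chi)=\df(\chi)$.
\item[(M3)] Both $\chi$ and $\hat\chi$ are rational. In the ordinary case the bijection commutes with multiplication by $\varepsilon$. We have $w(\hat\chi)=w(\chi)$ whenever the symbols are defined.
\end{itemize}
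Matchings can be composed, and they can be restricted to subsets of $X$. By Lemma~\ref{prod}, matchings along $\{x_1\}$ and $\{x_2\}$ give a matching of the direct products along $\{(x_1,x_2)\}$.

\begin{lemma}\label{mcycle}
Let $q=p^k>1$. There is a matching from $S_q$ to $N_q$ along a $q$-cycle $c\in P_q$.
\end{lemma}

\begin{proof}
In the ordinary case $\cI^{\{c\}}(S_q)$ consists of the $q$ hook characters. They have $p'$-degree and values $\pm1$ at $c$. One of them is self-associated if $q$ is odd, with symbol $q^*$, and none is if $q$ is even. Compare with Proposition~\ref{sylow}(1).

In the spin case the labels are $(q)$ and $(q-j,j)$ for $1\leq j\leq(q-1)/2$. The corresponding spin characters have $p'$-degree and values $\pm1$ at $\tilde c$. The first is self-associated, with $D=q^*$. The others are not, and (\ref{schur}) gives
$$
D=(-1)^{(q-3)/2}\,2\eta\,j(q-j)=(-1)^{(q-1)/2}\,2\eta
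$$
modulo squares. Now use Proposition~\ref{sylow}(2) and Lemma~\ref{transl}.
\end{proof}

\begin{lemma}\label{mcut}
Suppose that $x$ has a cut at $q=p^k$, and put $r=n_k$. There is a matching from $S_n$ to $S_r\times S_{n-r}$ along $x$.
\end{lemma}

\begin{proof}
Write $x=yx'$ as in Theorem~\ref{sub}(1). For $\lambda$ of size $n$ and weight $(n-r)/q$, let $\lambda^\circ$ have empty core and the same quotient as $\lambda$. Since $r<q$, every partition of $r$ is a $q$-core. So $\lambda\mapsto(\kappa,\lambda^\circ)$ is a bijection onto the pairs in which the first entry has size $r$ and the second has size $n-r$ and empty core. By Lemma~\ref{values}(1), all other elements of $\cI(S_n)$ and $\cI(S_r\times S_{n-r})$ vanish at $x$. Lemma~\ref{values}(2) gives
$$
\Xi^\lambda(x)=\sg(\lambda)\sg(\lambda^\circ)\,\Xi^\kappa(y)\,\Xi^{\lambda^\circ}(x').
$$
In the ordinary case the bijection commutes with conjugation, by~\ref{cores}(5). Apply Theorem~\ref{global} to $\lambda$ and to $\lambda^\circ$. We get $\df(\lambda)=\df(\kappa)+\df(\lambda^\circ)$, and $w(\lambda)=w(\kappa)w(\lambda^\circ)$ when the symbols are defined. Lemma~\ref{prod} completes the proof.
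\end{proof}

\begin{lemma}\label{mwreath}
Let $x=(y,c,\ldots,c)$ have wreath type. Let $P_q\leq L\leq S_q$, and suppose that there is a matching $\theta\mapsto\hat\theta$ from $S_q$ to $L$ along $\{y,c\}$. If $d<p$, put $X=\{x\}$. If $d=p$, put $X=\{x,c'\}$, where $c'\in L\wr S_p$ maps to a $p$-cycle and has cycle product $c$. Then there is a matching from $S_{dq}$ to $L\wr S_d$ along $X$.
\end{lemma}

\begin{proof}
The elements of $\cI(L)$ that do not vanish at $c$ are the $\hat\theta_j$. Write $\hat\theta_j(c)=\tau_j\beta_jb_j$, with $\tau_j=\pm1$. The remaining elements of $\cI^{\{y,c\}}(L)$ are the images $\hat\kappa$ of the $\Xi^\kappa$, for $\kappa$ a $q$-core of size $q$ with $\Xi^\kappa(y)\neq0$.

Let $\Lambda$ be the set of labels $\lambda$ of size $dq$ whose core is empty or is one of these $\kappa$. For $\lambda\in\Lambda$ define a label $\mu$ for $L\wr S_d$ as follows.
\begin{itemize}
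\item At $\hat\theta_j$ we put $(\lambda^j)'$ if $\tau_j=-1$ and $\lambda^j$ is regarded as an ordinary partition. Otherwise we put $\lambda^j$.
\item If the core $\kappa$ is not empty, we put $(1)$ at $\hat\kappa$.
\item All other entries are empty.
\end{itemize}
The map $\lambda\mapsto\mu$ is injective. By Lemma~\ref{values}, every $\Xi^\lambda$ with $\lambda\notin\Lambda$ vanishes on $X$. By (\ref{wval}), so does every $\Theta_\mu$ with $\mu$ outside the image. It remains to check (M1)--(M3) for $\Xi^\lambda\mapsto\Theta_\mu$. Put $s=\sg(\lambda)\prod_j\tau_j^{|\lambda^j|}$.

\emph{Values.} Suppose that $\kappa\neq\emptyset$. In (\ref{wval}) for $g=x$, the first coordinate must be assigned to $\hat\kappa$. So
$$
\Theta_\mu(x)=\hat\kappa(y)\,R_\lambda(1^{d-1})\prod_j\tau_j^{|\lambda^j|}=\pm\Xi^\lambda(x)
$$
by Lemma~\ref{values}(2). If $d=p$, both characters vanish at $c'$.

Suppose that $\kappa=\emptyset$. Then (\ref{wval}) gives
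$$
\Theta_\mu(x)=\sum_\phi\frac{\hat\theta_{\phi(1)}(y)}{\hat\theta_{\phi(1)}(c)}\prod_j(\tau_j\beta_j)^{|\lambda^j|}\,\Xi^{\lambda^j}(1).
$$
The sign in (M1) is the same at $y$ and at $c$, so $\hat\theta_j(y)/\hat\theta_j(c)=\theta_j(y)/\theta_j(c)$. By Lemma~\ref{values}(3) we obtain $\Theta_\mu(x)=s\,\Xi^\lambda(x)$.

Let also $d=p$, so that $c'$ is a $pq$-cycle. Both characters vanish at $c'$ unless exactly one $\lambda^j$ is non-empty. In that case, with $z$ a $p$-cycle,
$$
\Theta_\mu(c')=\tau_j\beta_j\cdot\tau_j^{p-1}\,\Xi^{\lambda^j}(z)=s\,\Xi^\lambda(c')
$$
by (\ref{wval}) and Lemma~\ref{values}(2). The sign is the same as at $x$, so (M1) holds.

\emph{Defects.} We have $\df(\hat\theta_j)=\nu_p(q!)$ and $\df(\hat\kappa)=\df(\kappa)$. So (M2) follows from (\ref{wdef}) and Theorem~\ref{global}(1).

\emph{Symbols.} In the spin case $w(\hat\theta_0)=\sym q$, and $w(\hat\theta_j)=1$ for $j\geq1$, by Theorem~\ref{global}(2). Proposition~\ref{local}(1) shows that $\Theta_\mu$ is rational and that
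$$
w(\Theta_\mu)=w(\kappa)\prod_i\sym{q\lambda^0_i}=w(\lambda).
$$

In the ordinary case $\varepsilon\hat\theta_j=\hat\theta_{q-1-j}$. Evaluating at $c$ gives $\tau_{q-1-j}=(-1)^{q-1}\tau_j$. By~\ref{cores}(5) and Proposition~\ref{local}(2), our map therefore commutes with $\varepsilon$. The only self-associated $\hat\theta_j$ is $\hat\theta_{(q-1)/2}$, for $q$ odd, and its symbol is $q^*$. So for $q\neq2$ the formulas of Theorem~\ref{global}(3) and Proposition~\ref{local}(2) agree. If $q=2$, then $d=2$ and $X$ consists of a transposition and a $4$-cycle. Self-associated characters vanish on odd permutations, so there is no symbol to compare.
\end{proof}

\begin{theorem}\label{match}
Let $x\in S_n$ be a $p$-element and $H=\Sub_{S_n}(x)$. In the ordinary case, and in the spin case for $p$ odd, there is a matching from $S_n$ to $H$ along $x$. If $n$ is a power of $p$, there is a matching along $\{x,c\}$ for any $n$-cycle $c\in H$.
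\end{theorem}

\begin{proof}
If $n$ is a power of $p$, then $H$ contains the subnormalizer of each of its $n$-cycles. These are therefore all conjugate in $H$, by~\ref{subfacts}(2), and the choice of $c$ does not matter.

We use induction on $n$ and the four cases of Theorem~\ref{sub}. If $H=S_n$, take the identity. If $x$ is an $n$-cycle and $n>1$, use Lemma~\ref{mcycle}. If $x$ has a cut, then $n$ is not a power of $p$. We compose the matching of Lemma~\ref{mcut} with the product of the matchings for the two factors. If $x$ has wreath type, the inductive hypothesis gives a matching from $S_q$ to $L=\Sub_{S_q}(y)$ along $y$ and a $q$-cycle, and Lemma~\ref{mwreath} applies.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{s7}

We may assume $n\geq2$. Let $x$ now denote the image in $S_n$ of the given $p$-element, let $\tilde x$ be the element itself if $G$ is a double cover, and put $H=\Sub_{S_n}(x)$. By Lemma~\ref{subcover}, the subnormalizer in $G$ is $H$, $H\cap A_n$, $\tilde H$ or $\tilde H\cap\tilde A_n$. The characters of a double cover that are not spin characters are those of its quotient by $\{\pm1\}$. So the two kinds of characters can be treated separately. In~\ref{stepS} and~\ref{stepA} we exclude the spin characters for $p=2$.

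\begin{void}\label{stepS}
\textbf{The Groups $S_n$ and $\tilde S_n^\eta$.} The subgroup $H$ has $p'$-index, so (M2) says that $p$-parts of degrees are preserved. For $S_n$, the matching of Theorem~\ref{match} is the required bijection, since $\Gamma$ acts trivially on both sides.

For spin characters, Lemma~\ref{transl} turns the matching into a bijection between the sets $\{\varphi,\varepsilon\varphi\}$ of characters of $\tilde S_n^\eta$ and of $\tilde H$ that do not vanish at $\tilde x$. All these sets are $\Gamma$-stable. The bijection preserves $e(\varphi)$, $D(\varphi)$ and $\varphi(1)_p$, and it preserves $\varphi(\tilde x)$ up to sign. Corresponding sets thus have the same size and the same $\Gamma$-action. Any choice of bijections between them defines $f$.
\end{void}

\begin{void}\label{stepA}
\textbf{The Groups $A_n$ and $\tilde A_n$.} Let $\chi\mapsto\psi$ be the bijection of~\ref{stepS}. It commutes with $\varepsilon$. If $\chi$ is not self-associated, we let the irreducible restrictions of $\chi$ and $\psi$ correspond. Both are fixed by $\Gamma$. If $\chi$ is self-associated, we let $\{\chi^+,\chi^-\}$ correspond to $\{\psi^+,\psi^-\}$. The equality of symbols shows that $\Gamma$ acts in the same way on these two pairs. The $p$-parts of the degrees agree. The values of $\chi^\pm$ are those of $(\chi\pm\delta_\chi)/2$, so it remains to compare the functions $\delta$.

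Suppose that an odd permutation centralizes $x$. It lies in $H$, and for $p$ odd its lifts centralize $\tilde x$. Then all the functions $\delta$ vanish at our element, on both sides, and we are done.

Otherwise $p$ is odd, $x$ has distinct cycle lengths $q_1,\ldots,q_l$, and $H=\prod_iN_{q_i}$. Put $E=\prod_iq_i^*$. We work in the double cover, with both kinds of characters. For $M=S_n$ and for $M=H$, the orthogonality relations in $\tilde M\cap\tilde A_n$ give
\begin{equation}\label{orth}
\sum_{\chi=\varepsilon\chi}|\delta_\chi(\tilde x)|^2=|C_{\tilde M\cap\tilde A_n}(\tilde x)|=2|E|,
\end{equation}
where $\chi$ runs over the self-associated irreducible characters of $\tilde M$.

For $M=S_n$, consider the ordinary character with diagonal hook lengths $q_i$ and the spin character labelled by the $q_i$. Both satisfy $\delta_\chi(\tilde x)^2=E$, by the formulas of Frobenius and Schur used in Proposition~\ref{symbol}. Both take the value $\pm1$ at $\tilde x$, by (\ref{MN}) applied to the longest cycle first.

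For $M=H$, the characters that do not vanish at $\tilde x$ are the direct products, or the Humphreys products, of the characters in Proposition~\ref{sylow}. A direct product is self-associated only if all its factors are. A Humphreys product with $s$ non-self-associated factors is self-associated only if $s$ is even, and its value at $\tilde x$ is then $\pm2^{s/2}$. So there is exactly one self-associated character $\psi$ of each kind with $\psi(\tilde x)=\pm1$, namely the product of the self-associated factors. The tensor product of the associators of the factors is an associator for $\psi$. Hence $\delta_\psi(\tilde x)^2=\prod_iq_i^*=E$.

The bijection of~\ref{stepS} must send the two characters found for $S_n$ to the two found for $H$. Their constituents take the values $(\pm1+\sqrt E)/2$ and $(\pm1-\sqrt E)/2$, so they can be paired with equal values up to sign. By (\ref{orth}), all other functions $\delta$ vanish at $\tilde x$, on both sides. This gives $f$.
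\end{void}

\begin{void}
\textbf{Spin Characters for $p=2$.} Let $G$ be $\tilde S_n^\eta$ or $\tilde A_n$, and let $K=\Sub_G(\tilde x)$. If $x=1$, then $K=G$, so assume $x\neq1$. If $\tilde x$ is conjugate to $-\tilde x$ in $G$, then it is so in $K$, because $K$ contains the preimage of the centralizer of $x$ in $G/\{\pm1\}$. All spin characters of $G$ and $K$ then vanish at $\tilde x$.

Suppose that $\tilde x$ is not conjugate to $-\tilde x$. Since $x$ has a cycle of even length, Schur's results \cite[Chapters~3 and~8]{HH} give the following. The cycle type $\lambda$ of $x$ is strict. Either $x$ is odd and $G=\tilde S_n^\eta$, or $x$ is even and $G=\tilde A_n$. Exactly two spin characters $\chi_1,\chi_2$ of $G$ do not vanish at $\tilde x$. They have the same degree, and $\chi_2(\tilde x)=-\chi_1(\tilde x)$. By Theorem~\ref{sub}, $H=\prod_iP_{\lambda_i}$ is a Sylow $2$-subgroup of $S_n$.

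The algebra $Y(P_1)=C_1$ has a single block, of type $1$. We have $P_{2q}=P_q\wr S_2$, and $(2)$ is the only strict partition of $2$. So by~\ref{wreath} and induction, each $Y(P_{2^k})$ has a single block, of type $1$. Hence $Y(H)$ has a single block, of type $l(\lambda)$ modulo $2$. By Lemma~\ref{transl}(1), in both of our cases $K$ has exactly two spin characters $\psi_1,\psi_2$, and they have the same degree.

The sum $\psi_1+\psi_2$ is proportional to the spin part of the regular character, so $\psi_2(\tilde x)=-\psi_1(\tilde x)$. Since $C_G(\tilde x)\leq K$, the orthogonality relations give
$$
2|\chi_1(\tilde x)|^2=|C_G(\tilde x)|/2=2|\psi_1(\tilde x)|^2.
$$
Write $\mathrm{Res}^G_K\chi_1=a\psi_1+b\psi_2$. Then $a-b=\pm1$, and we may number the characters so that $\chi_i(\tilde x)=\psi_i(\tilde x)$ for $i=1,2$. As $a+b$ is odd, $\chi_i(1)_2=\psi_i(1)_2$. Finally, an element of $\Gamma$ interchanges the members of either pair exactly when it negates $\chi_1(\tilde x)$. So $\chi_i\mapsto\psi_i$ is $\Gamma$-equivariant, and Theorem~\ref{main} is proved.\qed
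\end{void}

\end{document}
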